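# Random minimum spanning trees on arbitrary highly edge-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hladký and Viswanathan proved that the length of the random minimum spanning tree converges to a constant κ(W) along dense, robustly expanding graphs with graph limit W. We prove a non-asymptotic version for all graphs, with the optimal relative error in terms of edge connectivity. We add a central limit theorem with explicit variance, find the necessary and sufficient replacement for their expansion hypothesis, and prove their conjecture that κ(W) ≥ ζ(3) when ‖W‖₁ = 1.

## 1. Introduction

### 1.1 Known results

Frieze [F] proved that the minimum spanning tree of $K_n$ with independent uniform $[0,1]$ edge lengths has length tending to $\zeta(3)$. Janson [J] proved Gaussian fluctuations, with asymptotic variance $(6\zeta(4)-4\zeta(3))/n$ by [JW]. The first-order asymptotic $\zeta(3)n/d$ is known for hypercubes [P], and for $d$-regular graphs of large degree with enough expansion or edge connectivity [BFM, FRT].

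For irregular graphs, the strongest results I know are these.

* **Hladký and Viswanathan [HV].** Let the lengths $\ell_e$ be independent, with $\mathbb P(\ell_e\le x)/x\to w_e$ as $x\downarrow0$, uniformly in $e$ and in large $n$. Suppose the weighted graphs $(w_e)$ converge in cut distance to a bounded kernel $W$. Suppose also that they are *robust*: every cut $(S,S^c)$ has weight at least $\rho|S||S^c|$, for a fixed $\rho>0$. Then the length converges in probability to a constant $\kappa(W)$. They leave open how far robustness can be relaxed, and conjecture that $\kappa(W)\ge\zeta(3)$ if $\|W\|_1=1$.
* **Bhamidi, Budhiraja and Sakanaveeti [BBS].** A central limit theorem holds for exponential lengths on dense graphs generated by a kernel with finitely many types.

### 1.2 Definitions

A *network* is a set $V$ of $n\ge2$ vertices with symmetric rates $w_{uv}\in[0,1]$, where $w_{vv}=0$. A simple graph is a network with rates in $\{0,1\}$. Put
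$$w(S,S')=\sum_{u\in S,\,v\in S'}w_{uv},\quad d_v=\sum_uw_{uv},\quad \operatorname{vol}S=\sum_{v\in S}d_v,\quad H_j=\sum_vd_v^{-j}.$$
The *edge connectivity* is $\lambda=\min_{\emptyset\ne S\ne V}w(S,S^c)$, and we always assume $\lambda>0$. Since $\lambda\le d_v<n$, we have $H_1\ge1$ and $H_{j+a}\le\lambda^{-a}H_j$ for $a\ge0$.

Except in Theorem 4, the pairs $e$ have independent exponential lengths of rates $w_e$. We write $L$ for the length of the minimum spanning tree.

A *kernel* is a symmetric nonnegative $W\in L^1(\Omega^2)$, where $(\Omega,\mu)$ is a finite measure space. We also write $W$ for its integral operator, and put $d=W1$. A network is a kernel with respect to counting measure.

Let $X_W(x)$ be the branching process started from type $x$ in which the children of an individual of type $y$ form a Poisson process of intensity $W(y,\cdot)\,d\mu$ (see [BJR]). Let $q_t(x)$ be the extinction probability of $X_{tW}(x)$. With $1/\infty=0$, define as in [HV]
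$$\Upsilon(W)=\int\mathbb E\frac1{|X_W(x)|}\,d\mu(x),\qquad \kappa(W)=\int_0^\infty\Upsilon(tW)\,dt.$$
Define also
$$\gamma_W(s,t)=\langle q_t,1-q_s\rangle+s\big\langle q_t,W(q_s-\tfrac12q_t)\big\rangle,\qquad \sigma^2(W)=2\iint_{0<s<t}\gamma_W(s,t)\,ds\,dt.$$
The letter $C$ denotes absolute constants.

### 1.3 New results

**Theorem 1 (all networks).** Every network with $\lambda\ge1$ satisfies
$$\big\|L/\kappa(w)-1\big\|_{L^2}\le C\lambda^{-1/2}.$$
The order $\lambda^{-1/2}$ is best possible.

No density, regularity, expansion or convergence is assumed.

**Theorem 2 (fluctuations).** Consider any sequence of networks with
$$\lambda^2H_2/H_1\to\infty.\tag{1}$$
Then $\operatorname{Var}L\sim\sigma^2(w)\asymp H_2$, and $(L-\mathbb EL)/\sigma(w)\Rightarrow N(0,1)$.

If $\bar d$ is the average degree, then $H_2/H_1\ge H_1/n\ge1/\bar d$. So (1) holds whenever $\lambda/\sqrt{\bar d}\to\infty$.

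For a $d$-regular graph each $q_t$ is constant. Hence $\kappa=\zeta(3)n/d$, and comparison with $K_n$ gives $\sigma^2=(6\zeta(4)-4\zeta(3))n/d^2$. For example, Janson's theorem extends to hypercubes.

For a partition $\mathcal P$ of $V$, let $w(\mathcal P)$ be the total rate of the pairs joining different parts. Put
$$\Theta(t)=\max_{\mathcal P}\big(|\mathcal P|-1-t\,w(\mathcal P)\big)\ge0.$$
This deterministic quantity is the value of Cunningham's optimal attack problem [C].

**Theorem 3 (exact criteria).** Let $p=p_n$ satisfy $np\to\infty$. Suppose the step kernels $W_n$ on $[0,1]$ representing $w/p$ converge in cut distance to a kernel $W$, possibly unbounded.

(a) We have $\kappa(W)<\infty$ and $pL\to\kappa(W)$ in probability if and only if
$$\lim_{A\to\infty}\limsup_{n\to\infty}\;p\int_{A/(np)}^\infty\Theta(t)\,dt=0.\tag{2}$$

(b) Suppose $p=1$ and $\min_v d_v\ge\alpha n$ for a fixed $\alpha>0$. Then $0<\sigma^2(W)<\infty$, and
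$$L\to\kappa(W)\text{ in probability}\iff\lambda\to\infty,$$
$$\sqrt n\,(L-\mathbb EL)\Rightarrow N(0,\sigma^2(W))\iff\lambda/\sqrt n\to\infty.$$

Robustness demands weight of order $n^2$ across a balanced cut. By (b), when the minimum degree is linear, it suffices that all cut weights tend to infinity.

**Theorem 4 (other distributions).**

(a) For simple graphs, Theorems 1–3 also hold with uniform $[0,1]$ lengths.

(b) Consider a sequence of networks $w$ and auxiliary rates $b_e\in[0,1]$ with $b(S,S^c)\le w(S,S^c)$ for all $S$. Let the lengths $\ell_e\in[0,\infty]$ be independent, with
$$|\mathbb P(\ell_e\le x)-w_ex|\le\varepsilon b_ex\qquad(0\le x\le\delta),$$
where $\varepsilon,\delta\to0$ and $\delta\lambda\ge5\log n$. Then the minimum spanning tree length $L^\ell$ satisfies $L^\ell/\kappa(w)\to1$ in probability. Under (1), there are constants $a_n\sim\kappa(w)$ such that $(L^\ell-a_n)/\sigma(w)\Rightarrow N(0,1)$.

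(c) Under exactly the hypotheses of the main theorem of [HV], there are constants $a_n\to\kappa(W)$ such that
$$\sqrt n\,(L^\ell-a_n)\Rightarrow N(0,\sigma^2(W)).$$

In (c) one cannot in general centre at $\kappa(W)$, because cut convergence may be arbitrarily slow.

For the last result, let $\varphi(r)=r-r\log r$. For measurable $r:\Omega\to[0,1]$, put
$$\Phi_W(r)=\int\varphi(r)\,d\mu-\tfrac12\langle1,W1\rangle+\tfrac12\langle1-r,W(1-r)\rangle.$$

**Theorem 5 (the constant).** For every kernel, $\Upsilon(W)=\max_r\Phi_W(r)$, and $q_1$ is the unique maximiser. In particular, $\Upsilon$ and $\kappa$ are convex. If the average degree $\bar d$ is positive, then
$$\max\Big\{\zeta(3)\frac{\mu(\Omega)}{\bar d},\ \int\frac{d\mu(x)}{d(x)}\Big\}\le\kappa(W)\le\zeta(3)\int\frac{d\mu(x)}{d(x)}.$$
Moreover, $\kappa(W)=\zeta(3)\mu(\Omega)/\bar d$ if and only if $d$ is constant almost everywhere.

This proves the conjecture of [HV] and identifies the equality case.

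As in [F, J, HV], we integrate component counts over time and truncate to small components. The functional $\Phi_W$ is the percolation analogue of the mean-field Potts free energy. Convexity of $\Upsilon$ was suggested by the concavity of expected matroid rank under Poisson sampling [DRY].

## 2. The branching process

Define a measure $\pi_W$ on labelled trees $T$ on $\{1,\dots,N\}$, $N\ge1$, with types $x_1,\dots,x_N$, by
$$\frac1{N!}\prod_{ij\in T}W(x_i,x_j)\prod_ie^{-d(x_i)}\,d\mu(x_i).$$
Write $S$ for the multiset of types.

A plane tree with child numbers $c_i$ corresponds to $N!/\prod c_i!$ rooted labelled trees, by ordering children by label. Comparing with the Poisson offspring law gives, for nonnegative $f$ and $g$,
$$\int g(x)\,\mathbb E\big[f(X_W(x));\,|X_W(x)|<\infty\big]\,d\mu(x)=\int f(S)\sum_{x\in S}g(x)\,d\pi_W.\tag{3}$$
Write $q=q_1$. By (3), $\pi_W$ has total mass $\Upsilon(W)$, and $\int|S|\,d\pi_W=\langle q,1\rangle$. Cutting an oriented edge splits a tree into an ordered pair of rooted trees, so $2\int(|S|-1)\,d\pi_W=\langle q,Wq\rangle$. Therefore
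$$\Upsilon(W)=\langle q,1\rangle-\tfrac12\langle q,Wq\rangle.\tag{4}$$
Also, $q$ is the smallest $[0,1]$-valued solution of
$$r=e^{-W(1-r)},\tag{5}$$
because it is the increasing limit of the iterates starting from $0$. Equations (4) and (5) give $\Upsilon(W)=\Phi_W(q)$.

**Lemma 6.** Let $r$ solve (5). Let $z=r(1-y)$, with $0\le y<1$, solve $z=e^{-h-W(1-z)}$ for a constant $h\ge0$. Then
$$\Phi_W(z)-\Phi_W(r)\ge\int r\Big(\frac{y^3}{12}-\frac{hy}2\Big)d\mu.$$

*Proof.* The two equations give $W(1-r)=-\log r$ and $W(ry)=-\log(1-y)-h$. The logarithms are integrable, being bounded in absolute value by $d+h$. Expanding the quadratic form,
$$\begin{aligned}\Phi_W(z)-\Phi_W(r)&=-\int r\big[y+(1-y)\log(1-y)\big]\,d\mu+\tfrac12\langle ry,W(ry)\rangle\\&=\int r\big[-y-(1-\tfrac y2)\log(1-y)-\tfrac{hy}2\big]\,d\mu.\end{aligned}$$
Finally, $-y-(1-\frac y2)\log(1-y)=\sum_{j\ge3}\frac{j-2}{2j(j-1)}y^j\ge y^3/12$. ∎

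**Proof of Theorem 5.** The $[0,1]$-valued functions form a weakly compact subset of $L^2(\mu)$. On this set, $\int\varphi(r)$ is concave and norm-continuous, hence weakly upper semicontinuous. The quadratic part is weakly continuous, since $W$ is an $L^1$-limit of step functions. So a maximiser $r$ exists.

Put $a=W(1-r)$ and $r^*=e^{-a}$. For $0<\tau<1$, concavity gives
$$\Phi_W(r+\tau(r^*-r))-\Phi_W(r)\ge\tau\int\big[(\varphi(r^*)-ar^*)-(\varphi(r)-ar)\big]d\mu-O(\tau^2).$$
The unique maximiser of $u\mapsto\varphi(u)-au$ is $e^{-a}$. Hence $r=r^*$ a.e., so $r$ solves (5) and $r\ge q$. Lemma 6 with $z=q$ and $h=0$ now forces $r=q$. Convexity follows because $\Phi_W(r)$ is affine in $W$.

Apply this to the constant kernel $c$ on a probability space. By Cayley's formula,
$$\upsilon(c):=\max_{0\le r\le1}\Big[\varphi(r)-\frac c2(2r-r^2)\Big]=\sum_{N\ge1}\frac{N^{N-2}}{N!}c^{N-1}e^{-cN}.$$
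Termwise integration gives $\int_0^\infty\upsilon=\zeta(3)$. Since $2r-r^2\ge r$, we also have $\upsilon(c)\le e^{-c/2}$.

For general $W$, constant test functions give a lower bound on $\Upsilon$. The inequality $\langle f,Wf\rangle\le\langle d,f^2\rangle$ gives an upper bound. Thus
$$\mu(\Omega)\,\upsilon(t\bar d)\le\Upsilon(tW)\le\int\upsilon(td(x))\,d\mu\le\int e^{-td(x)/2}\,d\mu.\tag{6}$$
Childless roots give $\Upsilon(tW)\ge\int e^{-td(x)}d\mu$. Integrating in $t$ proves the stated bounds.

If $d$ is constant, the bounds coincide. Conversely, suppose $\kappa(W)=\zeta(3)\mu(\Omega)/\bar d$. Then the first inequality in (6) is an equality for some $t>1/\bar d$. The constant attaining $\upsilon(t\bar d)$ is a supercritical extinction probability $r<1$, and it maximises $\Phi_{tW}$. So $r=e^{-td(x)(1-r)}$ a.e., and $d$ is constant. ∎

## 3. Component estimates and Theorem 1

Let $\eta$ be a Poisson process of points $(e,s)$, $s>0$, with intensity $\nu=\sum_ew_e\,\delta_e\otimes ds$. The length of $e$ is the time of its first point. Let $G_t$ be the multigraph of points up to time $t$, let $K_t$ be its number of components, and put $k(t)=\mathbb EK_t-1$. Kruskal's algorithm gives
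$$L=\int_0^\infty(K_t-1)\,dt.$$

Sums over $\mathcal C$ run over the components of $G_t$, and $\mathcal C_t(v)$ is the component of $v$. Let $P_t(S)$ be the probability that $S$ is a component. Put
$$\pi_t=\pi_{tw},\quad U(t)=\Upsilon(tw),\quad m_t(S)=|S|+t\operatorname{vol}S,\quad \mathcal E(t)=\sum_ve^{-td_v/8}.$$
By (6), both $U(t)$ and $U(t/4)$ are at most $\mathcal E(t)$.

**Two comparisons.** A union bound over the spanning trees of $S$ gives
$$P_t(S)\le e^{tw(S,S)}\pi_t(S).\tag{7}$$

Next, the usual exploration obtains $\mathcal C_t(v)$ from $X_{tw}(v)$ by deleting every individual whose type has already appeared, together with its descendants. Thus $|\mathcal C_t(v)|\le|X_{tw}(v)|$, and so $\mathbb EK_t\ge U(t)$.

In this exploration, reveal each individual's children in time order on $[0,t]$. While fewer than $M$ types have appeared, repeats occur at rate at most $M$, for a total time of at most $Mt$. So for every integer $M\ge1$,
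$$\mathbb P\big(\mathcal C_t(v)=X_{tw}(v)\text{ as multisets, or both have size}\ge M\big)\ge1-tM^2.\tag{8}$$

Using (7), the inequality $1\le e^{-x}+\sqrt x$, and $w(S,S)\le|S|^2$, we also get
$$0\le\mathbb EK_t-U(t)\le\mathbb E\sum_{\mathcal C}\min\big(1,\sqrt t\,|\mathcal C|\big).\tag{9}$$

**Light sets.** Call $S\subseteq V$ *light* if $\sum_{v\in S}1/d_v\le1/2$. At most $2H_1$ components are not light. For light $S$, Cauchy–Schwarz gives
$$w(S,S)\le|S|^2\le\tfrac12\operatorname{vol}S.\tag{10}$$
So light sets expand in every network. This is what replaces robustness.

**Lemma 7.** For all $t>0$ and $M\ge1$:

(i) $\displaystyle\sum_{S\text{ light}}m_t(S)P_t(S)\le C\mathcal E(t)$ and $\displaystyle\int m_t\,d\pi_t\le C\mathcal E(t)$;

(ii) $\displaystyle\int m_t\min(1,m_t/M)\,d\pi_t\le CM^{-1/2}\mathcal E(t)$.

*Proof.* Write $x=t\operatorname{vol}S$, and call a multiset $S$ *thick* if $x\ge12|S|$. We have $d\pi_t=4^{|S|-1}e^{-3x/4}d\pi_{t/4}$. For thick $S$, we have $4^{|S|}\le e^{x/8}$ and $m_t\le2x$. Hence
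$$\int_{\rm thick}m_t^2\,e^{x/2}\,d\pi_t\le\int4x^2e^{-x/8}\,d\pi_{t/4}\le C\mathcal E(t).$$
By (7) and (10), this handles the thick sets in all three inequalities.

If $S$ is not thick, at least half its elements lie in $V_t=\{v:td_v<24\}$. So $m_t(S)\le13|S|\le26|S\cap V_t|$, counting multiplicities. The integral of $|S\cap V_t|$ against either $P_t$ or $\pi_t$ is at most $|V_t|\le e^3\mathcal E(t)$. This proves (i).

For (ii), it remains to bound
$$I=\int|S|\big(1-e^{-|S|/M}\big)d\pi_t.$$
Let $z(v)=\mathbb Ee^{-|X_{tw}(v)|/M}$, and write $z=q_t(1-y)$. By (3), $I=\langle q_t,y\rangle$.

The function $z$ satisfies the equation of Lemma 6 for the kernel $tw$, with $h=1/M$. Since $q_t$ maximises $\Phi_{tw}$, that lemma gives $\langle q_t,y^3\rangle\le6I/M$. By Hölder's inequality, $I^3\le\langle q_t,1\rangle^2\cdot6I/M$. Therefore
$$I\le\sqrt{6/M}\int|S|\,d\pi_t\le CM^{-1/2}\mathcal E(t).\qquad∎$$

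Lemma 7 gives $\mathbb EK_t\le C\mathcal E(t)+2H_1$. Components merge at total rate $\frac12\sum_{\mathcal C}w(\mathcal C,\mathcal C^c)\ge\lambda(K_t-1)/2$, so $k'\le-\lambda k/2$. Consequently
$$k(t)\le ne^{-\lambda t/2},\qquad k(t)\le e^{-\lambda t/4}k(t/2)\le C\mathcal E(t/2)+2H_1e^{-\lambda t/4}.\tag{11}$$
Integrating the second bound,
$$\int_0^\infty t^{j-1}k(t)\,dt\le C\big(H_j+H_1\lambda^{-j}\big)\qquad(1\le j\le4).\tag{12}$$

**Variances.** Let $D_xY=Y(\eta+\delta_x)-Y(\eta)$, and let $(\mathcal F_s)$ be the time filtration. We use the Poisson Clark–Ocone formula [LP]: for square-integrable $Y$,
$$Y-\mathbb EY=\int g^Y_x\,(\eta-\nu)(dx),\qquad g^Y_{(e,s)}=\mathbb E[D_{(e,s)}Y\mid\mathcal F_{s-}].$$
The Itô isometry gives $\operatorname{Cov}(Y,Y')=\mathbb E\int g^Yg^{Y'}d\nu$. Jensen's inequality then gives
$$\int(\mathbb ED_xY)^2\,d\nu\le\operatorname{Var}Y\le\mathbb E\int(D_xY)^2\,d\nu.\tag{13}$$

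Suppose $Y_t$ is a function of $t$ and $G_t$ with $-1\le D_xY_t\le0$. Put $J(t)=\sum_ew_e\mathbb E|D_{(e,t)}Y_t|$. Only points up to time $s$ affect $Y_s$, so the covariance formula gives
$$0\le\operatorname{Cov}(Y_s,Y_t)\le sJ(t)\quad(s\le t),\qquad \operatorname{Var}\int_0^\infty Y_t\,dt\le\int_0^\infty t^2J(t)\,dt.\tag{14}$$

For $Y_t=K_t-1$ we have $J=-k'$. For a lower bound on the variance, note that
$$-\mathbb ED_{(uv,s)}L\ge\int_s^\infty\mathbb P(u\text{ is isolated in }G_t)\,dt=e^{-sd_u}/d_u.$$
So (12)–(14) yield
$$\tfrac14H_2\le\operatorname{Var}L\le2\int_0^\infty tk(t)\,dt\le C\big(H_2+H_1\lambda^{-2}\big).\tag{15}$$

**Proof of Theorem 1.** By (9) and Lemma 7,
$$|k(t)-U(t)|\le C\sqrt t\,\mathcal E(t)+3H_1.$$
Use this for $t\le\lambda^{-1/2}$, and (12) for larger $t$:
$$|\mathbb EL-\kappa(w)|\le CH_{3/2}+3H_1\lambda^{-1/2}+\lambda^{1/2}\int_0^\infty t\,(k+U)\,dt\le CH_1\lambda^{-1/2}.$$
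By (15), $\operatorname{Var}L\le CH_1/\lambda\le CH_1^2/\lambda$. Theorem 5 gives $\kappa(w)\ge H_1$, and the estimate follows.

For $K_n$ we have $\lambda=n-1$ and $\kappa\le2\zeta(3)$, while $\operatorname{Var}L\ge1/(4n)$ by (15). So the order is optimal. ∎

## 4. Proof of Theorem 2

Condition (1) implies $\lambda\to\infty$, $\lambda^2H_2\to\infty$ and $H_1\lambda^{-2}=o(H_2)$. So $\operatorname{Var}L\asymp H_2$ by (15).

Fix an integer $M\ge1$ and assume $\lambda\ge2M$. Terms $o(1)$ refer to fixed $M$ and are uniform in the time variables. Define
$$f_t(S)=\big(1-m_t(S)/M\big)_+,\qquad Z_t=\sum_{\mathcal C}f_t(\mathcal C),\qquad F=\int_0^\infty Z_t\,dt.$$
Call a nonempty set $S$ *small at time $t$* if $m_t(S)<M$. Small sets are light, and they exist only when $t<M/\lambda$.

### Step 1. $\operatorname{Var}(L-F)\le(C/M+o(1))H_2$.

We have $L-F=\int R_t\,dt$, where
$$R_t=\sum_{\mathcal C}\min\big(1,m_t(\mathcal C)/M\big)-1.$$
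Subadditivity and $n\ge M$ give $0\le R_t\le K_t-1$ and $-1\le D_xR_t\le0$. Put $\bar R(t)=\mathbb ER_t$. Separating the light components and using Lemma 7,
$$\bar R(t)\le C\mathcal E(t)/M+\min(2H_1,k(t)).$$

Let $J$ be the function in (14) for $R_t$. For almost every $t$,
$$\bar R'(t)=-J(t)+\frac1M\,\mathbb E\sum_{\mathcal C\text{ small}}\operatorname{vol}\mathcal C\le-J(t)+\frac{C\mathcal E(t)}{Mt}.$$
By (14) and integration by parts,
$$\operatorname{Var}(L-F)\le CH_2/M+2\int_0^\infty t\min(2H_1,k(t))\,dt.$$
Split the last integral at $A/\lambda$. By (12), it is at most
$$A^2H_1\lambda^{-2}+\frac\lambda A\int_0^\infty t^2k(t)\,dt\le\big(C/A+o(1)\big)H_2.$$
Since $A$ is arbitrary, Step 1 follows.

### Step 2. $F$ is asymptotically normal.

For $e=uv$, put $\tau_e=M/\min(d_u,d_v)\le M/\lambda$. Then $\sum_ew_e\tau_e^3\le M^3H_2$.

Let $y=(e,s)$. We have $D_yZ_t\in[-1,0]$. This difference vanishes unless $s\le t$ and an endpoint of $e$ lies in a small component, which forces $t<\tau_e$. Writing $g=g^F$, we obtain
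$$|g_{(e,s)}|\le\tau_e1_{\{s\le\tau_e\}},\qquad B:=\int g^2\,d\nu\le M^3H_2,\qquad \mathbb EB=\operatorname{Var}F.$$

We show that $B$ is concentrated. Always $|D_xD_yZ_t|\le1$. This second difference vanishes unless both points arrive by time $t$ and $x$ touches a small component containing an endpoint of $e$. Indeed, if $x$ touches no such component, then adding $x$ leaves the small endpoint components unchanged, and the others remain non-small.

The relevant points $x$ have $\nu$-measure at most $2M$. So in every configuration,
$$\int|D_xD_yF|\,\nu(dx)\le c_y:=2M\tau_e1_{\{s\le\tau_e\}}.$$

We use a standard energy inequality. Suppose $Y_u\ge0$, $\int Y_u\,du\le c$, and $\hat Y_u=\mathbb E[Y_u\mid\mathcal F_{u-}]$. Then
$$\mathbb E\Big(\int\hat Y_u\,du\Big)^2=2\,\mathbb E\int\hat Y_u\int_u^\infty Y_{u'}\,du'\,du\le2c^2.$$
For $x$ with time coordinate $u$, we have
$$|D_y(g_x^2)|\le\frac{2M}\lambda\,\mathbb E\big[|D_xD_yF|\mid\mathcal F_{u-}\big].$$
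Hence $\mathbb E(D_yB)^2\le8M^2\lambda^{-2}c_y^2$. By (13),
$$\operatorname{Var}B\le CM^7\lambda^{-2}H_2=o(H_2^2).$$

Let $\theta=O(H_2^{-1/2})$ be real. The variable
$$\exp\Big(i\theta(F-\mathbb EF)-\int\big(e^{i\theta g}-1-i\theta g\big)\,d\nu\Big)$$
is the terminal value of an exponential local martingale whose modulus is at most $e^{\theta^2M^3H_2/2}$. It therefore has mean $1$. Since $|\theta g|\le|\theta|M/\lambda\to0$, the integral equals $-\theta^2B/2+o(1)$. The boundedness and concentration of $B/H_2$ now give
$$\mathbb Ee^{i\theta(F-\mathbb EF)}=e^{-\theta^2\operatorname{Var}F/2}+o(1).\tag{16}$$

### Step 3. $|\operatorname{Var}F-\sigma^2(w)|\le(CM^{-1/4}+o(1))H_2$.

Put $a_t(v)=\mathbb Ef_t(\mathcal C_t(v))$. By (8), replacing $\mathcal C_t(v)$ by $X_{tw}(v)$ changes the expectation of $f_t$, or of $f_t/|\cdot|$, by at most $(M^3/\lambda)1_{\{td_v<M\}}$. Combining this with (3) and Lemma 7 gives
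$$\sum_v(1+td_v)\,|a_t(v)-q_t(v)|+|\mathbb EZ_t-U(t)|\le\beta\,\mathcal E(t),\qquad\beta=CM^{-1/2}+o(1).\tag{17}$$

Let $s\le t$. Conditioning on $S$ being a component of $G_t$ gives the exact identity
$$\operatorname{Cov}(Z_s,Z_t)=\sum_Sf_t(S)P_t(S)\,\big[I_1(S)+I_2(S)-I_3(S)\big].$$
Here $I_1(S)$ is the conditional expectation of the sum of $f_s$ over the components of $G_s[S]$, and
$$I_2(S)=\sum_{S'\cap S=\emptyset}f_s(S')P_s(S')\big(e^{sw(S,S')}-1\big),\qquad I_3(S)=\sum_{S'\cap S\ne\emptyset}f_s(S')P_s(S').$$
Only small sets contribute. For them, $tw(S,S)$ and $sw(S,S')$ are at most $M^3/\lambda$.

*The term $I_1$.* A connected multigraph that is not a tree has an edge whose removal keeps it connected. So for $j\ge|S|-1$, the Poisson weight of the connected multigraphs on $S$ with $j+1$ edges is at most $tw(S,S)$ times the weight of those with $j$ edges. Conditionally, $G_t[S]$ is therefore a tree with probability $1-o(1)$. Its edge times are then independent and uniform on $[0,t]$. Thus
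$$I_1(S)=|S|-\frac st(|S|-1)-\frac{m_s(S)}M+o(1).$$

*The term $I_2$.* Linearise the exponential. The linearised sum over all $S'$ is $s\sum_{v\in S}(wa_s)(v)\le M$. The sets $S'$ meeting $S$ contribute at most $|S|M^3/\lambda$ to it. Thus
$$I_2(S)=s\sum_{v\in S}(wa_s)(v)+o(1).$$

*The term $I_3$.* Two given distinct vertices lie in a common small component of $G_s$ with probability at most $\sum_{j\le M}M^{j-1}s=o(1)$. This follows by counting paths through vertices with $sd_u<M$. Thus
$$I_3(S)=\sum_{v\in S}a_s(v)+o(1).$$

Summing over $S$ and applying Lemma 7(i) to the errors,
$$\operatorname{Cov}(Z_s,Z_t)=\Big(1-\frac st\Big)\langle a_t,1\rangle+\frac st\,\mathbb EZ_t+\langle a_t,\,swa_s-a_s\rangle+O(\beta\mathcal E(t)).$$
By (4), replacing $a$ by $q$ and $\mathbb EZ_t$ by $U(t)$ turns the main terms into $\gamma_w(s,t)$.

By (17), the replacements at time $t$ cost $O(\beta\mathcal E(t))$. Replacing $a_s$ by $q_s$ afterwards costs at most $\beta\mathcal E(s)$. It also costs at most
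$$\sum_vq_t(v)(1+td_v)=\int m_t\,d\pi_t\le C\mathcal E(t).\tag{18}$$
Therefore
$$|\operatorname{Cov}(Z_s,Z_t)-\gamma_w(s,t)|\le C\beta\mathcal E(t)+C\min\big(\beta\mathcal E(s),\mathcal E(t)\big).$$
Integrate over $s<t$, bounding the minimum by $\mathcal E(t)$ when $s<\sqrt\beta\,t$ and by $\beta\mathcal E(s)$ otherwise. The result is $O(\sqrt\beta\,H_2)$, which proves Step 3.

### Conclusion

Pass to the limit along the sequence, and then let $M\to\infty$. Steps 1 and 3 give $\operatorname{Var}L=\sigma^2(w)+o(H_2)$. Step 1 and (16) give convergence of the characteristic function of $(L-\mathbb EL)/\sigma(w)$ to that of $N(0,1)$. ∎

## 5. Proof of Theorem 3

After measure-preserving relabellings, we may assume $\|W_n-W\|_\square\to0$. Recall that $|\langle f,(W_n-W)g\rangle|\le\|W_n-W\|_\square$ for $[0,1]$-valued $f,g$. So $\Phi_{cW_n}\to\Phi_{cW}$ uniformly for each $c$. Theorem 5 then gives $\Upsilon(cW_n)\to\Upsilon(cW)$.

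**Part (a).** With $t=c/(np)$, put
$$y_n(c)=(K_t-1)/n,\qquad \bar y_n=\mathbb Ey_n,\qquad \theta_n(c)=\Theta(t)/n.$$
Then $pL=\int_0^\infty y_n$, and (2) says that $\lim_A\limsup_n\int_A^\infty\theta_n=0$.

Fix $c$. By (9), $|\mathbb EK_t/n-\Upsilon(cW_n)|\le\sqrt t\to0$. By (13), $\operatorname{Var}K_t\le t\sum_ew_e=O(n)$. Since $0\le y_n\le1$, for each $A$ we obtain
$$\bar y_n(A)\to\Upsilon(AW),\qquad\int_0^Ay_n\to\int_0^A\Upsilon(cW)\,dc\quad\text{in }L^1.\tag{19}$$

*Sufficiency.* Let $\mathcal P_t$ be the partition into components of $G_t$. By the definition of $\Theta$,
$$\tfrac t2\,w(\mathcal P_t)\ge K_t-1-\Theta(t/2).$$
Since $k'(t)=-\mathbb Ew(\mathcal P_t)$, this gives $(tk)'+k\le2\Theta(t/2)$. Rescaling and integrating,
$$\int_A^\infty\bar y_n\le A\,\bar y_n(A)+4\int_{A/2}^\infty\theta_n.$$
Under (2), the integrals $\int_0^\infty\bar y_n$ are therefore bounded. Fatou's lemma gives $\kappa(W)<\infty$. Since $\Upsilon(cW)$ is nonincreasing in $c$, it follows that $A\Upsilon(AW)\to0$ as $A\to\infty$. Hence $\lim_A\limsup_n\int_A^\infty\bar y_n=0$, and (19) gives $pL\to\kappa(W)$ in $L^1$.

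*Necessity.* Let $\mathcal P$ attain $\Theta(4t)$. Then $tw(\mathcal P)\le(|\mathcal P|-1)/4$. By Markov's inequality, with probability at least $1/2$, at most $(|\mathcal P|-1)/2$ edges of $G_t$ join different parts. On this event,
$$K_t-1\ge(|\mathcal P|-1)/2\ge\Theta(4t)/2.$$

Put $I_n=\frac12\int_A^\infty\theta_n(4c)\,dc$. The variable $\int_A^\infty\min\big(y_n(c),\theta_n(4c)/2\big)dc$ lies in $[0,I_n]$ and has mean at least $I_n/2$. Hence
$$\mathbb P\Big(\int_A^\infty y_n\ge I_n/4\Big)\ge1/3.$$
If $pL\to\kappa(W)<\infty$ in probability, then (19) forces $\limsup_nI_n\le4\int_A^\infty\Upsilon(cW)\,dc$. Letting $A\to\infty$ gives (2).

**Part (b).** Scaling gives $\kappa(w)=\kappa(W_n)$ and $n\sigma^2(w)=\sigma^2(W_n)$. By (6) and dominated convergence, $\kappa(W_n)\to\kappa(W)$.

Fix $t$, and let $q^{(n)}$ and $q$ be the extinction probabilities for $tW_n$ and $tW$. The functions $q^{(n)}$ form a maximising sequence for $\Phi_{tW}$. By uniqueness of the maximiser, they converge weakly to $q$. The quadratic parts then converge, so $\int\varphi(q^{(n)})\to\int\varphi(q)$. Since
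$$\varphi(q^{(n)})\le\varphi(q)-(q^{(n)}-q)\log q-\tfrac12(q^{(n)}-q)^2,$$
we get $q^{(n)}\to q$ in $L^2$. Thus $\gamma_{W_n}\to\gamma_W$ pointwise.

The left side of (18) bounds $|\gamma_w(s,t)|$, so $|\gamma_{W_n}(s,t)|\le Ce^{-\alpha t/8}$ for $s\le t$. Dominated convergence gives
$$n\sigma^2(w)\to\sigma^2(W)<\infty.\tag{20}$$
The two sufficiency statements now follow from Theorems 1 and 2.

To see that $\sigma^2(W)>0$, raise every rate $w_{uv}$, $u\ne v$, to at least $n^{-1/4}$. This preserves the limit $W$ and ensures (1). Now use Theorem 2, (20) and $nH_2\ge1$.

For necessity, condition on all lengths across a minimum cut exceeding $y$. This event has probability $e^{-\lambda y}$, and by memorylessness it shifts these lengths by $y$. Every spanning tree crosses the cut, so
$$\mathbb P(L\ge a+y)\ge e^{-\lambda y}\,\mathbb P(L\ge a).\tag{21}$$
If $\lambda$ is bounded along a subsequence, (21) excludes convergence to a constant. If $\lambda\le A\sqrt n$ along a subsequence, any distributional limit $Z$ of $\sqrt n(L-\mathbb EL)$ satisfies $\mathbb P(Z\ge z_0+z)\ge e^{-Az}/2$ for some $z_0$ and all $z>0$. So $Z$ is not Gaussian. ∎

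## 6. Proof of Theorem 4

**Part (a).** Apply $x\mapsto1-e^{-x}$ to the exponential edge lengths. The resulting uniform lengths give the tree length
$$L^U=\int_0^\infty e^{-t}(K_t-1)\,dt.$$
Using $1-e^{-t}\le t$, (12) and the covariance bound in (14),
$$0\le\mathbb E(L-L^U)\le\int tk\,dt\le CH_1/\lambda,$$
$$\operatorname{Var}(L-L^U)\le C\int t^3k\,dt\le C\lambda^{-2}\big(H_2+H_1\lambda^{-2}\big).$$
This transfers Theorems 1 and 2, and hence the sufficiency statements in Theorem 3(b).

The proof of Theorem 3(a) also transfers. The factor $e^{-t}$ is at most $1$, and it tends to $1$ when $t=c/(np)$ with $c$ fixed. It is at least $1/2$ wherever $\Theta(4t)>0$, because $w(\mathcal P)\ge|\mathcal P|-1$ in a connected graph.

Finally, conditioning the lengths across a minimum cut to exceed $y\in(0,1)$ replaces each such length $\ell$ by $\ell+y(1-\ell)$. The shortest cut edge belongs to the minimum spanning tree. Its original length is at most $3/4$ with probability at least $3/4$. Hence
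$$\mathbb P(L^U\ge a+y/4)\ge(1-y)^\lambda\big(\mathbb P(L^U\ge a)-\tfrac14\big),$$
which serves in place of (21).

**Part (b).** We first note that expected component counts are monotone in the cut weights. Write $u\not\sim_tv$ if $u$ and $v$ lie in different components of $G_t$. Then
$$\frac{\partial k(t)}{\partial w_{uv}}=-t\,\mathbb P(u\not\sim_tv).$$
So the derivative of $k(t)$ in a direction $z$ is $-\frac t2\mathbb E\sum_{\mathcal C}z(\mathcal C,\mathcal C^c)$. This is nonpositive whenever all cuts of $z$ are nonnegative.

*Coupling.* Let $\Lambda_e(x)=-\log\mathbb P(\ell_e>x)$. After replacing $b$ by $(b+w)/2$ and $\varepsilon$ by $2\varepsilon+4\delta$, we have
$$w_e^-x\le\Lambda_e(x)\le w_e^+x\quad(0\le x\le\delta),\qquad w^\pm=(w\pm\varepsilon b)_+.$$
The cuts of $w^\pm$ are within a factor $1\pm\varepsilon$ of those of $w$. By the monotonicity just proved, the corresponding functions $k^\pm$ satisfy
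$$k((1+\varepsilon)t)\le k^+(t)\le k^-(t)\le k((1-\varepsilon)t).\tag{22}$$

Take independent standard exponentials $\xi_e$, and realise the four length systems as
$$\ell_e=\inf\{x:\Lambda_e(x)\ge\xi_e\},\qquad \ell^0_e=\xi_e/w_e,\qquad \ell_e^\pm=\xi_e/w_e^\pm.$$
Truncate the length of every pair at $\delta$, and mark the resulting tree lengths by bars. After truncation, both $\ell$ and $\ell^0$ lie between $\ell^+$ and $\ell^-$.

By (11) and (22), $k^-(\delta)\le k(\delta/2)\le n^{-1/4}$. So with probability tending to $1$, we have $\bar L^\ell=L^\ell$ and $\bar L=L$. Put $\Delta=\bar L^\ell-\bar L$. By (22),
$$\mathbb E|\Delta|\le\int_0^\infty(k^--k^+)\,dt=O(\varepsilon)\,\mathbb EL.$$
Together with Theorem 1, this proves the law of large numbers.

*Fluctuations.* Assume (1). It suffices to show $\operatorname{Var}\Delta=o(H_2)$, since we can then take $a_n=\mathbb EL+\mathbb E\Delta$.

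In each system, let $T_e$ be the time at which the ends of $e$ become connected by other edges, truncated at $\delta$. It does not depend on $\xi_e$. Resetting the length of $e$ to $\delta$ increases the truncated tree length by $(T_e-\ell_e)_+$. For both $\ell$ and $\ell^0$, this increase lies between $(T_e^+-\ell_e^-)_+$ and $(T_e^--\ell_e^+)_+$.

The Efron–Stein inequality states that $\operatorname{Var}\Delta\le\sum_e\mathbb E(\Delta-\Delta_e)^2$ whenever $\Delta_e$ does not depend on $\xi_e$. Since $(a-a')^2\le a^2-a'^2$ for $0\le a'\le a$, it gives
$$\operatorname{Var}\Delta\le\sum_e\mathbb E\big[(T_e^--\ell_e^+)_+^2-(T_e^+-\ell_e^-)_+^2\big].$$
Integrating over $\xi_e$ gives, for $e=uv$,
$$\mathbb E(T_e^\mp-\ell_e^\pm)_+^2=(1+O(\delta))\,w_e^\pm\int_0^\delta t^2\,\mathbb P^\mp(u\not\sim_tv)\,dt,$$
where $\mathbb P^\mp$ refers to the rates $w^\mp$. Since the cuts of $w^+$ and $w^-$ are comparable,
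$$\sum_{e=uv}w_e^\pm\,\mathbb P^\mp(u\not\sim_tv)=-(1+O(\varepsilon))\,(k^\mp)'(t).$$
Now integrate by parts. The boundary term $\delta^2(k^+-k^-)(\delta)$ is nonpositive, so (22) and (12) give
$$\operatorname{Var}\Delta\le2\int_0^\infty t\,(k^--k^+)\,dt+O(\varepsilon+\delta)\int_0^\infty tk\,dt=O(\varepsilon+\delta)H_2.$$

**Part (c).** The rates in [HV] are uniformly bounded for large $n$. After multiplying all lengths by a constant, we may assume they are at most $1$. This rescales $\kappa$ and $\sigma$ by the same constant.

Take $b\equiv\rho$ and $\delta=n^{-1/2}$. Robustness says precisely that $b(S,S^c)\le w(S,S^c)$, and it gives $\lambda\ge\rho(n-1)$. Uniform differentiability at $0$ gives $\varepsilon\to0$. So part (b) applies, and (1) holds. The limits $\kappa(w)\to\kappa(W)$ and (20) finish the proof. ∎
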